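\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fin}{\le_{\mathrm{fin}}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\vfi}{\varphi}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\mem}{mem}

\title{Smoothness on Topological Ramsey Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, Secondary 05D10}

\begin{document}

\begin{abstract}
We characterize the topological Ramsey spaces that canonize every countable Borel equivalence relation to equality, answering a question of Panagiotopoulos and Wang. For spaces with joins we prove an abstract Mathias--Soare theorem, which makes the criterion explicit. We also show that no finitary characterization exists, as the property is $\mathbf{\Pi}^1_2$-hard.
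\end{abstract}

\maketitle

\section{Introduction}

A \emph{countable Borel equivalence relation (CBER)} is a Borel equivalence relation on a Polish space whose classes are countable. It is \emph{smooth} if it is Borel reducible to equality on $2^\N$. A basic way to test a notion of largeness is to ask how simple an arbitrary CBER becomes on a large set.

For topological Ramsey spaces, Bursics and Vidny\'anszky \cite{BV} found the general upper bound: every CBER is hyperfinite on a positive set. The classical spaces exhibit two behaviors. On the Ellentuck space $[\N]^\N$, work of Soare \cite{Soare} and Mathias \cite{Mathias} shows that every CBER is contained in almost equality on some cube, and almost equality is not smooth on any cube. The space of block sequences behaves similarly \cite[Chapter 8]{KSZ}. On the Carlson--Simpson space, however, Panagiotopoulos and Wang \cite{PW} proved that every CBER is equality on some cube.

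Let us say that a topological Ramsey space \emph{canonizes CBERs to equality} if, for every CBER $E$, every positive Borel set has a positive Borel subset on which $E$ is smooth. Problem 1 of \cite{PW} asks for a characterization of these spaces. The last problem of \cite{BV} repeats the question, in a slightly different form that we discuss in Section \ref{s:some}.

We show that there is a single obstruction. The notation below is the standard one, and is recalled in Section \ref{s:prel}.

\begin{definition}\label{d:rigid}
Let $a,b$ be approximations, neither of which extends the other, and let $\depth_A(a)=n<\infty$. We say that $a$ \emph{embeds into $b$ below $A$} if there is a continuous injection $\vfi:[a,A]\to\R$ such that
\[\forall B\in[n,A]\ \exists C\in[n,B]\quad \vfi([a,C])\subseteq[b,B].\]
A cube $[c,A]$ is \emph{rigid} if no extension of $c$ embeds into another extension of $c$ below any $A'\le A$.
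\end{definition}

In $[\N]^\N$, for example, the map that replaces one finite initial segment by another is such an embedding.

\begin{theorem}\label{t:main}
Let $\R$ be a topological Ramsey space.
\begin{enumerate}
\item If $[c,A]$ is rigid, then every CBER is equality on some cube $[c,B]$ with $B\le A$.
\item If a cube contains no rigid cube, then there are a cube $Q$ inside it and a CBER that is not smooth on any positive Borel subset of $Q$.
\end{enumerate}
Hence $\R$ canonizes CBERs to equality if and only if every cube contains a rigid cube.
\end{theorem}

Under a natural lattice condition much more is true: the embeddings, and in fact all CBERs, are controlled by the order itself.

\begin{definition}
The space $\R$ \emph{has joins} if $\le$ is a partial order and, whenever $B\in[n,A]$ and $Y\le A$, there is a least $D\in[n,A]$ with $B,Y\le D$.
\end{definition}

Write $\AR\rest A$ for the set of approximations of finite depth in $A$. For $x,y\in\AR\rest A$, let $y\trianglelefteq^A_n x$ mean that
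\[\forall B\in[n,A]\quad (x\in\AR\rest B\implies y\in\AR\rest B).\]
For $X,Y\le A$, let $Y\le^A_nX$ mean that for every approximation $y$ of $Y$ there is an approximation $x$ of $X$ with $y\trianglelefteq^A_nx$. These Borel quasi-orders increase with $n$, and $Y\le^A_nX$ implies that every upper bound of $X$ in $[n,A]$ is an upper bound of $Y$. We call distinct $X,Y\le A$ \emph{twins in $A$} if $X\le^A_nY\le^A_nX$ for some $n$.

\begin{theorem}\label{t:joins}
Let $\R$ be a topological Ramsey space with joins.
\begin{enumerate}
\item Let $P\subseteq\R^2$ be Borel with countable vertical sections, let $A_0\in\R$ and $n_0\in\N$. There is $A\in[n_0,A_0]$ such that for all $X,Y\le A$,
\[(X,Y)\in P\implies \exists n\ \ Y\le^A_nX.\]
In particular, if $P$ is a CBER, then any two distinct equivalent elements of $[A]$ are twins in $A$.
\item A cube $[c,A]$ is rigid if and only if, for every $A'\le A$, the set of $X\in[c,A']$ that have a twin in $A'$ belonging to $[c,A']$ is Ramsey null.
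\end{enumerate}
\end{theorem}

Part (1) gives a common proof of the results on the Ellentuck, block sequence and Carlson--Simpson spaces mentioned above. In the last case it replaces the counting lemma of \cite{PW}. It also shows that every CBER is equality on a cube of Carlson's space of vector subspaces.

For arbitrary spaces, our criterion quantifies over infinite objects. This cannot be avoided.

\begin{theorem}\label{t:complete}
There is a continuous assignment of a topological Ramsey space $\R_T$ to each tree $T$ on $\N\times\N$ such that
\[\{T:\R_T\text{ canonizes CBERs to equality}\}\]
is $\mathbf{\Pi}^1_2$-complete.
\end{theorem}

Here a space is coded by its countable set of approximations, together with the relations $\sqsubseteq$ and $\fin$. So the property has no characterization that is analytic or coanalytic in this code. In particular, it has none that quantifies only over finite approximations.

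Two ideas are borrowed. The fusion in Section \ref{s:rigid} is modeled on those of \cite{BV} and \cite{PW}. The last step of Lemma \ref{l:exact}, where we invert a map and color the graph of the inverse, comes from the proof of Soare's theorem in \cite[Section 3]{BV}. Our results say nothing about the broader question behind both papers, whether non-hyperfiniteness can be established without measure.

\subsection*{Roadmap}
Section \ref{s:prel} fixes notation and basic facts. Theorems \ref{t:main} and \ref{t:joins} are proved in Sections \ref{s:rigid} and \ref{s:joins}, and Section \ref{s:examples} applies them to specific spaces. Section \ref{s:complexity} contains the proof of Theorem \ref{t:complete}, and Section \ref{s:problems} lists some open problems.

\section{Preliminaries}\label{s:prel}

\subsection{Topological Ramsey spaces}
We follow \cite[Chapter 5]{Tod}. We are given a set $\R$, a quasi-order $\le$ on it, and maps $r_n:\R\to\AR$. As usual, we assume that $\AR$ is countable and that $\R$ is closed in $\AR^\N$. Topological notions refer to the resulting Polish topology.

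We write $a\sqsubseteq A$ if $a=r_n(A)$ for some $n$, and then $|a|=n$. The relation $a\sqsubseteq b$ is defined similarly. Put
\[[A]=\{X:X\le A\},\qquad [a,A]=\{X\le A:a\sqsubseteq X\},\qquad [n,A]=[r_n(A),A].\]
The axioms are the following.
\begin{itemize}
\item[(A1)] $r_0(A)=\emptyset$, each $A$ is determined by its approximations, and $r_n(A)=r_m(B)$ implies that $n=m$ and $r_k(A)=r_k(B)$ for all $k<n$.
\item[(A2)] There is a quasi-order $\fin$ on $\AR$ in which every element has finitely many predecessors, such that $A\le B$ iff $\forall n\,\exists m\ r_n(A)\fin r_m(B)$, and such that $a\sqsubseteq b\fin c$ implies $a\fin d$ for some $d\sqsubseteq c$.
\end{itemize}
Let $\depth_A(a)$ be the least $n$ with $a\fin r_n(A)$, or $\infty$ if there is none. In the remaining axioms, $\depth_A(a)=n<\infty$.
\begin{itemize}
\item[(A3)] $[a,B]\neq\emptyset$ for all $B\in[n,A]$. If $A'\le A$ and $[a,A']\ne\emptyset$, then $[a,B]\subseteq[a,A']$ for some $B\in[n,A]$.
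\item[(A4)] For every $2$-coloring of $\AR$ there is $B\in[n,A]$ such that the set $\{r_{|a|+1}(X):X\in[a,B]\}$ is monochromatic.
\end{itemize}
The approximations of depth $n$ in $A$ form a finite set that depends only on $r_n(A)$. Hence the depths in $A$ of the approximations of any $X\le A$ tend to infinity.

A \emph{cube} is a nonempty set $[a,A]$, and its \emph{refinements} are the cubes $[a,B]$ with $B\le A$. Each refinement contains one with $B\in[a,A]$ and, by (A3), one with $B\in[\depth_A(a),A]$. It also follows from (A3) that a cube contained in $[A]$ contains cubes $[a,B]$ with $m=\depth_A(a)$ arbitrarily large and $B\in[m,A]$.

A set is \emph{Ramsey null} if every cube has a refinement disjoint from it, and \emph{positive} otherwise. \emph{Souslin measurable} means measurable with respect to the $\sigma$-algebra generated by the analytic sets. We use the abstract Ellentuck theorem in the following form.

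\begin{theorem}[{\cite[Section 5.1]{Tod}}]\label{t:ramsey}
The Ramsey null sets form a $\sigma$-ideal. If $\X$ is Souslin measurable, then every cube has a refinement that is contained in $\X$ or disjoint from $\X$.
\end{theorem}

Thus a Souslin measurable set that meets every refinement of a cube contains one of them, and a positive Souslin measurable set contains a cube.

A smooth CBER has a countable partition into Borel sets on which it is equality. So a CBER is smooth on some positive Borel subset of a Borel set $Q$ if and only if it is equality on some cube contained in $Q$.

\subsection{Fusion}
Call a property of elements of $\R$ \emph{$n$-achievable} if for every $A$ there is $B\in[n,A]$ such that all elements of $[n,B]$ have the property. A finite conjunction of $n$-achievable properties is $n$-achievable, even if the list depends on the $n$th approximation.

If $A_{n+1}\in[n,A_n]$ for all $n\ge n_0$, then by closedness and (A2) there is an element lying in every $[n,A_{n+1}]$. This gives the following.

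\begin{lemma}\label{l:fusion}
Suppose that an $n$-achievable property is given for each $n\ge n_0$. Then for every $A$, some $B\in[n_0,A]$ has all of these properties.
\end{lemma}

\begin{lemma}\label{l:cont}
Let $f_i:\R\to2^\N$, $i\in\N$, be Souslin measurable. For all $A$ and $n_0$ there is $B\in[n_0,A]$ such that every $f_i$ is continuous on $[B]$.
\end{lemma}

\begin{proof}
Require that, for each $a$ of depth $n$ in $B$, the first $n$ bits of $f_0,\dots,f_n$ be constant on $[a,B]$. This is $n$-achievable by Theorem \ref{t:ramsey}, so Lemma \ref{l:fusion} applies.
\end{proof}

The lemma also applies to maps into $\R$, which embeds topologically into $2^\N$. We will use the uniformization theorems of Luzin--Novikov and Jankov--von Neumann \cite[18.10, 18.1]{Kechris}. We also use the Feldman--Moore theorem \cite{FM}, in the form that every CBER is the union of the graphs of countably many Borel involutions.

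\section{Rigid cubes}\label{s:rigid}

Let $\vfi:\R\to\R$ be Borel and let $\depth_A(a)=n$. We call $\vfi$ \emph{persistent at $(a,A)$} if for every $B\in[n,A]$ there is $X\in[a,B]$ with $\vfi(X)\le B$. It is then also persistent at $(a,B)$ for every $B\in[n,A]$.

\begin{lemma}\label{l:persistent}
Let $\vfi$, $a$, $A$ and $n$ be as above.
\begin{enumerate}
\item If $\vfi$ is not persistent at $(a,A)$, then $\vfi([a,B])\cap[B]=\emptyset$ for some $B\in[n,A]$.
\item If $\vfi$ is persistent at $(a,A)$, then for every $B\in[n,A]$ there is $C\in[n,B]$ with $\vfi([a,C])\subseteq[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the definition. For the second, the Borel set $\{X:\vfi(X)\le B\}$ meets every refinement of $[a,B]$, so it contains one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Let $[c,A]$ be rigid and put $n_0=\depth_A(c)$. Let $E$ be the union of the graphs of the Borel involutions $\vfi_i$. By Lemmas \ref{l:cont}, \ref{l:persistent} and \ref{l:fusion} there is $B\in[n_0,A]$ such that:
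\begin{itemize}
\item each $\vfi_i$ is continuous on $[B]$;
\item whenever $\depth_B(a)\ge\max(i,n_0)$ is finite, either $\vfi_i([a,B])\cap[B]=\emptyset$ or $\vfi_i$ is persistent at $(a,B)$.
\end{itemize}

Suppose that $X$ and $Y=\vfi_i(X)$ are distinct elements of $[c,B]$. Choose $b$ with $c\sqsubseteq b\sqsubseteq Y$ and $b\not\sqsubseteq X$. Then choose $a\sqsubseteq X$ so long that $|a|\ge|b|$, that $\depth_B(a)\ge\max(i,n_0)$, and that every element of $\vfi_i([a,B])$ extends $b$. The pair $X,Y$ rules out the first alternative, so $\vfi_i$ is persistent at $(a,B)$. By Lemma \ref{l:persistent}(2), it embeds $a$ into $b$ below $B$. This contradicts rigidity, so $E$ is equality on $[c,B]$.

(2) Suppose that $[c_0,A_0]$ contains no rigid cube, and put $n_0=\depth_{A_0}(c_0)$. Let $\Pi(c,z,A)$ be the following statement:
\begin{quote}
there is a partial Borel injection $\vfi$ without fixed points such that for every $Z\in[z,A]$ some $X\in[c,Z]$ has $\vfi(X)\in[c,Z]$.
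\end{quote}
It remains true when $[z,A]$ shrinks. For $z$ of depth $n$ in $B$, consider the requirement
\begin{equation}\label{e:req}
\Pi(c,z,B)\text{ holds, or }\Pi(c,z,B')\text{ fails for every refinement }[z,B']\text{ of }[z,B].
\end{equation}
It is $n$-achievable by (A3). For each $z$ there are only finitely many $c$ with $c\fin d$ for some $d\sqsubseteq z$. So by Lemma \ref{l:fusion} there is $A\in[n_0,A_0]$ that satisfies \eqref{e:req} for all $z\in\AR\rest A$ of depth at least $n_0$ and all such $c$.

For each pair $(c,z)$ for which $\Pi(c,z,A)$ holds, choose a witness $\vfi_{c,z}$. Let $E$ be the CBER generated by these countably many maps, and put $Q=[c_0,A]$. We show that $E$ is not equality on any cube contained in $Q$.

Such a cube contains one of the form $[c,A']$ with $c_0\sqsubseteq c$ and $A'\le A$. This cube is not rigid, so there are extensions $a,b$ of $c$ and some $Z\le A'$ such that $a$ embeds into $b$ below $Z$. Let $z\sqsubseteq Z$ be so long that $|z|\ge\depth_Z(a)$ and $\depth_A(z)\ge n_0$. The embedding, restricted to the points whose image extends $b$, witnesses $\Pi(c,z,Z)$. By \eqref{e:req}, $\Pi(c,z,A)$ holds. As $Z\in[z,A]$, there is $X\in[c,Z]$ with $X\ne\vfi_{c,z}(X)\in[c,Z]$. These are distinct $E$-equivalent points of $[c,A']$.

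The last sentence of the theorem follows, since every positive Borel set contains a cube.
\end{proof}

\section{Spaces with joins}\label{s:joins}

\subsection{The abstract Mathias--Soare theorem}
A persistent map sends sufficiently thin subspaces of $B$ into $[B]$. The key point is that, when joins exist, no thinning is needed.

\begin{lemma}\label{l:exact}
Suppose that $\R$ has joins, that $\depth_A(a)=n$, and that $\vfi$ is persistent at $(a,A)$. Then there is $B\in[n,A]$ such that $\vfi([a,C])\subseteq[C]$ for every $C\in[n,B]$.
\end{lemma}

\begin{proof}
Choose $B_0\in[n,A]$ with $\vfi([a,B_0])\subseteq[A]$. The set
\[\X=\{C\in[n,B_0]:\exists X\in[a,C]\ \ \vfi(X)\not\le C\}\]
is analytic. If it misses a refinement of $[n,B_0]$, we are done. So assume that $[n,B_1]\subseteq\X$ for some $B_1\in[n,B_0]$. By Jankov--von Neumann uniformization and Lemma \ref{l:cont}, after shrinking $B_1$ we have a continuous map $C\mapsto X_C$ on $[n,B_1]$ with
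\[X_C\in[a,C]\quad\text{and}\quad\vfi(X_C)\not\le C.\]
Let $J(C)$ be the least element of $[n,A]$ that lies above both $C$ and $\vfi(X_C)$. Then $C\le J(C)$ and $C\neq J(C)$.

The map $J$ is Souslin measurable. Indeed, $y\in\AR\rest J(C)$ holds if and only if $y\in\AR\rest D$ for every common upper bound $D\in[n,A]$ of $C$ and $\vfi(X_C)$. This is a coanalytic condition on $C$, and $D\mapsto\AR\rest D$ is a Borel injection by (A2). So $J$ is continuous on $[n,B_2]$ for some $B_2\in[n,B_1]$.

The analytic set $J([n,B_2])$ meets every refinement of $[n,B_2]$. To see this, let $B\in[n,B_2]$. By Lemma \ref{l:persistent}(2) there is $C\in[n,B]$ with $\vfi([a,C])\subseteq[B]$. Then $B$ lies above $C$ and $\vfi(X_C)$, so $J(C)\in[n,B]$.

Hence $J([n,B_2])$ contains $[n,B_3]$ for some $B_3\in[n,B_2]$. Using uniformization and Lemma \ref{l:cont} again, we may assume that there is a continuous $S:[n,B_3]\to[n,B_2]$ with $J(S(D))=D$ for all $D$. The map $S$ is injective, and
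\[S(D)\in[n,D]\setminus\{D\}\qquad\text{for all }D\in[n,B_3].\]
So $S$ generates an irreflexive Borel graph of degree at most $2$ on $[n,B_3]$. By \cite{KST}, this graph has a Borel coloring with three colors. By Theorem \ref{t:ramsey}, the coloring is constant on $[n,D]$ for some $D\in[n,B_3]$. But $[n,D]$ contains the adjacent points $D$ and $S(D)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:joins}(1)]
By the Luzin--Novikov theorem, $P$ is covered by the graphs of Borel maps $\vfi_i:\R\to\R$. By Lemmas \ref{l:cont}, \ref{l:persistent}, \ref{l:exact} and \ref{l:fusion} there is $A\in[n_0,A_0]$ such that each $\vfi_i$ is continuous on $[A]$ and, whenever $\depth_A(a)=n\ge\max(i,n_0)$,
\[\vfi_i([a,A])\cap[A]=\emptyset\qquad\text{or}\qquad\forall C\in[n,A]\ \ \vfi_i([a,C])\subseteq[C].\]

Let $X,Y\le A$ with $Y=\vfi_i(X)$, and fix $a\sqsubseteq X$ of depth $n\ge\max(i,n_0)$. The second alternative holds for $a$. Given $y\sqsubseteq Y$, use continuity to find $x$ with $a\sqsubseteq x\sqsubseteq X$ such that every element of $\vfi_i([x,A])$ extends $y$.

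If $C\in[n,A]$ and $x\in\AR\rest C$, then by (A3) there is $X'\in[x,C]\subseteq[a,C]$. We get $y\sqsubseteq\vfi_i(X')\le C$, so $y\in\AR\rest C$. Thus $y\trianglelefteq^A_nx$, which shows that $Y\le^A_nX$.
\end{proof}

\subsection{Twins}
The definition of twins does not mention countability. Nevertheless, twins always produce embeddings, whether or not there are joins.

\begin{lemma}\label{l:twins}
Let $\R$ be any topological Ramsey space. Suppose that the set of $X\in[c,A]$ that have a twin in $A$ belonging to $[c,A]$ is positive. Then $[c,A]$ is not rigid.
\end{lemma}

\begin{proof}
The null sets form a $\sigma$-ideal, so there are $n$ and $b\sqsupseteq c$ such that the analytic set
\[\X=\{X\in[c,A]:b\not\sqsubseteq X\ \wedge\ \exists Y\in[b,A]\ \ X\le^A_nY\le^A_nX\}\]
is positive. Choose a cube $[a,B]\subseteq\X$ with $|a|\ge|b|$, $m=\depth_A(a)\ge n$ and $B\in[m,A]$. Then $a$ extends $c$ and is incomparable with $b$.

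For $X\le A$ let
\[h(X)=\{y\in\AR\rest A:\exists x\sqsubseteq X\ \ y\trianglelefteq^A_nx\}.\]
This map is Borel, and $h(X)=h(Y)$ if and only if $X\le^A_nY\le^A_nX$. Since $[m,B]\subseteq[n,A]$,
\begin{equation}\label{e:closed}
\text{if }C\in[m,B],\ X\le C\text{ and }h(X)=h(Y),\text{ then }Y\le C.
\end{equation}

Let $s$ be a Souslin measurable right inverse of $h\rest[a,B]$. The set
\[\mathcal T=\{X\in[a,B]:s(h(X))=X\}\]
is Souslin measurable, and $h$ is injective on it. If $C\in[m,B]$ and $X\in[a,C]$, then $s(h(X))\in\mathcal T\cap[a,C]$ by \eqref{e:closed}. So $\mathcal T$ contains a refinement of $[a,B]$. After shrinking $B$ within $[m,B]$, we may therefore assume that $h$ is injective on $[a,B]$.

Shrinking once more, we obtain a continuous $\vfi:[a,B]\to[b,A]$ with $h\circ\vfi=h$. It is injective, and by \eqref{e:closed} it maps $[a,C]$ into $[b,C]$ for every $C\in[m,B]$. So $a$ embeds into $b$ below $B$.
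\end{proof}

\begin{proof}[Proof of Theorem \ref{t:joins}(2)]
If $[c,A]$ is rigid, then so is every refinement of it, and Lemma \ref{l:twins} gives one direction.

Conversely, let $a,b$ extend $c$, and let $\vfi$ embed $a$ into $b$ below some $A''\le A$. Put $n=\depth_{A''}(a)$. Apply part (1) to the union of the graph of $\vfi$ and its inverse, obtaining $A'\in[n,A'']$. There is $C\in[n,A']$ with $\vfi([a,C])\subseteq[b,A']$. For each $X$ in the positive set $[a,C]$, the point $\vfi(X)\in[c,A']$ is a twin of $X$ in $A'$.
\end{proof}

\section{Examples}\label{s:examples}

Proofs that the classical spaces below satisfy the axioms can be found in \cite[Chapters 5 and 6]{Tod}.

\subsection{Sets and block sequences}\label{s:ellentuck}
In $[\N]^\N$ the join is the union. For $X\subseteq A$, the set $X\cup r_n(A)$ is an upper bound of $X$ in $[n,A]$. So $Y\le^A_nX$ implies $Y\subseteq X\cup r_n(A)$. Theorem \ref{t:joins}(1) thus yields the Mathias--Soare theorem: every CBER is contained in almost equality on some $[A]$.

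The space of infinite block sequences of finite sets also has joins. Given $B,Y\le A$, identify the blocks of $A$ with the natural numbers, and let $U$ be the union of all blocks of $B$ and $Y$. Cut $U$ between two consecutive elements whenever some block of $B$ or of $Y$ contains exactly one of them. The pieces form the least upper bound.

If $X\le A$, then $r_n(A)$ followed by the nonempty sets $x\setminus\bigcup r_n(A)$, for $x$ a block of $X$, is an upper bound of $X$ in $[n,A]$. Hence twins have the same blocks, with finitely many exceptions.

Neither space has a rigid cube, since we can exchange two initial segments while keeping the tail.

\subsection{Partitions and subspaces}
The Carlson--Simpson space \cite{CS} consists of the partitions of $\N$ into infinitely many classes, where $B\le A$ means that $B$ is coarser than $A$. Order the classes by their minima. For $B\le A$, we have $B\in[n,A]$ if and only if the first $n+1$ classes of $A$ lie in distinct classes of $B$. The join is the coarsest common refinement.

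Carlson's space \cite{Carlson} over a finite field $\mathbb F$ consists of the infinite-dimensional closed subspaces of $\mathbb F^\N$, ordered by inclusion and presented by reduced echelon matrices. The pivot coordinates of $A$ identify $A$ with $\mathbb F^\N$. For $B\le A$ and $n\ge1$, we have $B\in[n,A]$ if and only if $B$ projects onto the first $n+1$ of these coordinates. The join is the sum, which is closed by compactness.

\begin{corollary}\label{c:cs}
Let $\R$ be either of these spaces, and let $P\subseteq\R^2$ be Borel with countable vertical sections. For all $A_0$ and $n_0$ there is $A'\in[n_0,A_0]$ such that $Y\le X$ whenever $X,Y\le A'$ and $(X,Y)\in P$. In particular, every CBER is equality on such a cube $[A']$.
\end{corollary}

\begin{proof}
Let $A$ be given by Theorem \ref{t:joins}(1). It suffices to find $A'\in[n_0,A]$ with the following property: if $X,Y\le A'$ and $Y\not\le X$, then for every $n$ some $B\in[n,A]$ lies above $X$ but not above $Y$.

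For partitions, choose $A'$ so that each of its classes contains infinitely many classes of $A$. If $Y\not\le X$, then some class of $X$ meets two classes of $Y$. Inside it we can find two classes of $A$ that lie in different classes of $Y$ and are not both among the first $n+1$ classes of $A$. Let $B$ be obtained from $A$ by merging these two.

For subspaces, choose $A'$ of infinite codimension in $A$, and let $v\in Y\setminus X$. The continuous functionals on $A$ that vanish on $X$ form an infinite-dimensional space, and not all of them vanish at $v$. So infinitely many of them are nonzero at $v$. One of these does not factor through the first $n+1$ pivot coordinates. Let $B$ be its kernel.
\end{proof}

For CBERs on the Carlson--Simpson space, this is the main result of \cite{PW}.

\subsection{Strong subtrees}
Persistence can also be used directly when there are no joins. We illustrate this on Milliken's space of strong subtrees of $2^{<\N}$, where the result is known \cite{PW}. Here $r_n(A)$ consists of the first $n$ levels of $A$, and the top level of an approximation of depth $n$ lies in the top level of $r_n(A)$.

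For $a\ne\emptyset$, let $K_a$ be the set of trees all of whose branches pass through the top level of $a$. Let $\vfi$ be Borel and let $\depth_A(a)=n$. We claim that $\vfi([a,B])\cap[B]\subseteq K_a$ for some $B\in[n,A]$. By Theorem \ref{t:ramsey} we may assume that $\vfi([a,A])\cap K_a=\emptyset$, and it is then enough to show that $\vfi$ is not persistent at $(a,A)$.

Define $B_1,B_2\in[n,A]$ as follows. Delete the first level of $A$ above $r_n(A)$. For each node $t$ of that level, keep the cone of just one of its two immediate successors. Make the same choice for both trees if $t$ lies above the top level of $a$, and different choices otherwise. Then $[a,B_1]=[a,B_2]$ and $[B_1]\cap[B_2]\subseteq K_a$.

Suppose that $\vfi$ is persistent. Then some refinement of $[a,B_1]$ is mapped into $[B_1]$. By (A3) it contains $[a,C]$ for some $C\in[n,B_2]$, and some $X\in[a,C]$ has $\vfi(X)\le B_2$. Hence $\vfi(X)\in K_a$, a contradiction. This proves the claim.

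Now apply the claim and Lemma \ref{l:fusion} to involutions whose graphs cover a given CBER. On the resulting cube, equivalent trees have the same branches, so they are equal.

\subsection{Smoothness on some positive set}\label{s:some}
The problem in \cite{BV} asks only that each CBER be smooth on \emph{some} positive set. By Theorem \ref{t:main}(1), this holds as soon as there is one rigid cube.

Suppose that $\R$ is homogeneous, in the sense that it maps into each cube by a Borel injection that takes cubes to positive sets. Then the two formulations agree. Indeed, the CBER from Theorem \ref{t:main}(2) pulls back to one that is not smooth on any positive set.

In general they differ, and the weaker property cannot be read off from the cubes.

\begin{example}
Let $\R$ consist of the pairs $(X,f)$ with $X\in[\N]^\N$ and $f:X\to2^\N$, ordered by restriction. The $k$th approximation lists the first $k$ elements of $X$ and the first $k$ bits of each of their labels. Let $a\fin b$ if the elements of $a$ are among those of $b$, the maxima agree, and the labels in $b$ extend those in $a$. Every $[A]$ is a copy of the Ellentuck space, so the axioms hold and there is no rigid cube.

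Nevertheless, every CBER $E$ on $\R$ is equality on some $[A]$. For a partition $W$ with classes $W_0,W_1,\dots$, let $A(W)\in\R$ have the elements $\min W_i$ for $i\ge1$, with labels $W_i$. This is a Borel injection from the Carlson--Simpson space into $\R$. Every element of $[A(W)]$ has the form $A(W')$, where $W'$ is obtained by merging some classes of $W$ into $W_0$. Now apply Corollary \ref{c:cs} to the pullback of $E$.
\end{example}

\section{Complexity}\label{s:complexity}

We build spaces of subsets of $\N$ in which the tail of a set records all of its elements except for certain free ones. A tree will decide whether there are infinitely many free elements.

\subsection{The spaces}
Fix the following:
\begin{itemize}
\item a map $\col:\N\to\N$ with infinite fibers, whose values we call \emph{colors};
\item a map $e:\N\to\N$ that takes each value infinitely often and satisfies $e(j)\le j$;
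\item an injective coding $w\mapsto\langle w\rangle\in\N$ of the finite sequences over $\N\cup\{*\}$, with $\langle w\rangle\ge2|w|$.
\end{itemize}
We identify subsets of $\N$ with their increasing enumerations.

Let $T$ be a tree on $\N\times\N$. For $x\in\N^\N$, put $T_x=\{u:(x\rest|u|,u)\in T\}$. A nonempty sequence $(m_0,\dots,m_{l-1})$ is \emph{$x$-complete} if there is no $u\in T_x$ of length $l$ with $u(i)\le m_i$ for all $i<l$.

Parse an increasing sequence $s$ from the left as follows. Read its shortest $x$-complete initial segment, declare the next position \emph{free}, and start again after that position. Whether position $k$ is free depends only on $x\rest k$ and $s\rest k$. Let $\mem(s)$ be the result of replacing the terms at free positions by $*$.

We call $s$ \emph{$x$-legal} if for every $k<|s|$,
\[\col(s(k))=\begin{cases}e(k/2)&\text{if $k$ is even},\\ \langle\mem(s\rest k)\rangle&\text{if $k$ is odd}.\end{cases}\]
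Let $\R_T$ be the set of pairs $(x,X)$ such that $X$ is infinite and $x$-legal. Put
\[r_k(x,X)=(x\rest k,X\rest k),\qquad (x,X)\le(y,Y)\iff x=y\text{ and }X\subseteq Y.\]
Let $(\sigma,s)\fin(\tau,t)$ if $\sigma\subseteq\tau$, $s\subseteq t$, and either $\max s=\max t$ or both sets are empty. The code of this structure depends continuously on $T$.

\begin{lemma}
$\R_T$ is a topological Ramsey space.
\end{lemma}

\begin{proof}
Closedness, (A1) and (A2) are immediate. For the other axioms $x$ stays fixed, and we omit it. We use two observations. Every infinite legal set contains infinitely many elements of each color. Conversely, inside any set with this property, every finite legal sequence can be continued to an infinite legal one.

Let $\depth_A(a)=n$. The two observations give the first part of (A3). For the second part, continue $r_n(A)$ inside $A'$. For (A4), the one-step extensions of $a$ in $A$ are given by the large elements of $A$ of one prescribed color. Choose an infinite set $H$ of these on which the given $2$-coloring is constant. Then continue $r_n(A)$ inside $A$, using only elements of $H$ for that color.
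\end{proof}

\subsection{The reduction}
The set of trees $T$ such that every $T_x$ is ill-founded is $\mathbf{\Pi}^1_2$-complete. So Theorem \ref{t:complete} follows from the next statement.

\begin{proposition}
$\R_T$ canonizes CBERs to equality if and only if $T_x$ is ill-founded for every $x$.
\end{proposition}

\begin{proof}
Suppose that $T_x$ is well-founded. By K\H{o}nig's lemma, every infinite sequence has an $x$-complete initial segment, and hence has infinitely many free positions. Take any cube with first coordinate $x$, and extend its stem inside the cube until the next position is free. Fill that position in two different ways. This affects neither $\mem$ nor the later parsing, so both sequences can be continued by the same tail. Thus almost equality is not equality on any such cube, and $\R_T$ does not canonize CBERs to equality.

Now suppose that every $T_x$ is ill-founded. Let $E$ be a CBER, and take any cube. Let $x$ be its first coordinate, which we omit again, and let $\beta$ be a branch of $T_x$.

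We first find a cube $[c,A]$ inside the given one, with $c\sqsubseteq A$, whose elements have no free position beyond $c$. If the given cube has no element with a free position beyond its stem, there is nothing to do. Otherwise let $c$ be an extension of the stem that ends at a free position. Choose $A$ so that its $i$th term after $c$ is at least $\beta(i)$. The same then holds for every element of $[c,A]$, so no further segment is ever complete.

Next, almost equal elements $X,Y$ of $[c,A]$ are equal. Indeed, suppose that $X(k)=Y(k+d)$ for all large $k$. If $d$ were odd, then for large odd $k$ we would have
\[2k\le\col(X(k))=\col(Y(k+d))\le(k+d)/2,\]
which is impossible. So $d$ is even, and $\mem(X\rest k)=\mem(Y\rest(k+d))$ for all large odd $k$. Hence $d=0$. As all free positions lie within $c$, we get $X=Y$.

Finally, choose finite sets $I_0<I_1<\cdots$ in $A$, above $c$, with the following properties. The elements of each $I_j$ have distinct colors. Moreover, every legal sequence contained in $c\cup I_0\cup\dots\cup I_{j-1}$ has a legal one-step extension by an element of $I_j$. For $M\in[\N]^\N$, let $X_M$ be the unique legal extension of $c$ that takes one element from $I_j$ for each $j\in M$, and no other elements.

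The map $M\mapsto X_M$ is a continuous injection into $[c,A]$, so $E$ pulls back to a CBER on $[\N]^\N$. By Section \ref{s:ellentuck}, the pullback is contained in almost equality on $[M]^\N$ for some $M$. Every element of $[c,X_M]$ has the form $X_{M'}$ with $M'\subseteq M$. If two such elements are $E$-equivalent, then their index sets are almost equal. Both are subsets of $X_M$, so they are almost equal themselves, and therefore equal. Thus $E$ is equality on the cube $[c,X_M]$.
\end{proof}

\section{Open problems}\label{s:problems}

The relation of being twins is defined in every topological Ramsey space, and Lemma \ref{l:twins} does not need joins. We use joins only in Lemma \ref{l:exact}.

\begin{problem}
Which topological Ramsey spaces satisfy the conclusion of Theorem \ref{t:joins}(1)?
\end{problem}

In each of the classical spaces above, a single CBER contains any other CBER on a suitable cube.

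\begin{problem}
Let $\R$ be a topological Ramsey space. Are there $A\in\R$ and a CBER $F$ such that, for every CBER $E$ and every $B\le A$, some $C\le B$ satisfies $E\rest[C]\subseteq F$?
\end{problem}

Section \ref{s:some} settles the formulation of \cite{BV} for homogeneous spaces. The example there shows that any criterion for the remaining spaces has to take into account how the cubes sit inside $\R$.

\begin{problem}
Characterize the topological Ramsey spaces without rigid cubes in which every CBER is still smooth on some positive set.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BV} B.~Bursics and Z.~Vidny\'anszky, \emph{Hyperfiniteness on topological Ramsey spaces}, arXiv:2412.01315.

\bibitem{Carlson} T.~J. Carlson, \emph{An infinitary version of the Graham--Leeb--Rothschild theorem}, J. Combin. Theory Ser. A \textbf{44} (1987), 22--33.

\bibitem{CS} T.~J. Carlson and S.~G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. Math. \textbf{53} (1984), 265--290.

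\bibitem{FM} J.~Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem{KSZ} V.~Kanovei, M.~Sabok and J.~Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KST} A.~S. Kechris, S.~Solecki and S.~Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Mathias} A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{PW} A.~Panagiotopoulos and A.~Wang, \emph{Every CBER is smooth below the Carlson--Simpson generic partition}, arXiv:2206.14224.

\bibitem{Soare} R.~I. Soare, \emph{Sets with no subset of higher degree}, J. Symbolic Logic \textbf{34} (1969), 53--56.

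\bibitem{Tod} S.~Todor\v{c}evi\'c, \emph{Introduction to Ramsey Spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\end{thebibliography}

\end{document}
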